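\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\pvint{\Xint-}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
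\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ul}{\underline}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\talpha}{\tilde{\alpha}}

\title{\Large Multi-solitons of the non-chiral intermediate Heisenberg ferromagnet equation from one Laurent expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berntson, Klabbers and Langmann that the hyperbolic spin Calogero-Moser (CM) system, with constrained initial data, produces multi-soliton solutions of the non-chiral intermediate Heisenberg ferromagnet (ncIHF) equation. The proof covers real and complex solutions with any number of poles. The ncIHF equation and its length constraint are the traceless and scalar parts of one matrix equation, and a Laurent expansion at a single pole shows that the error in this equation obeys a homogeneous linear differential equation. No B\"acklund transformation, addition formula or separate propagation of constraints is needed. We also give a short derivation of the Lax pair, on an explicit domain.
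\end{abstract}

\section{Introduction}
\label{sec:intro}

Many soliton equations have solutions whose poles move like the particles of a Calogero-Moser (CM) system. The Korteweg-de Vries \cite{AMM} and Benjamin-Ono \cite{CLP} equations are the classical examples. For the half-wave maps (HWM) equation the residues move as well, and the dynamics is that of a spin CM system \cite{GH,BKL20,Matsuno}. Berntson, Klabbers and Langmann \cite{BKL} found a hyperbolic counterpart, the non-chiral intermediate Heisenberg ferromagnet (ncIHF) equation
\begin{equation}
\label{eq:ncIHF}
\bu_t=\bu\wedge(T\bu_x-\tT\bv_x),\qquad \bv_t=\bv\wedge(\tT\bu_x-T\bv_x).
\end{equation}
Here $\bu,\bv$ are three-vectors of constant length depending on real variables $x$ and $t$, and, for a parameter $\delta>0$,
\begin{equation}
\label{eq:TT}
\begin{split}
(Tf)(x)&\coloneqq\frac1{2\delta}\pvint_\R\coth\Big(\frac{\pi}{2\delta}(x'-x)\Big)f(x')\,\dd x',\\
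(\tT f)(x)&\coloneqq\frac1{2\delta}\int_\R\tanh\Big(\frac{\pi}{2\delta}(x'-x)\Big)f(x')\,\dd x'.
\end{split}
\end{equation}
They showed that a spin-pole ansatz solves \eqref{eq:ncIHF} if its parameters follow the hyperbolic spin CM flow and satisfy certain constraints at $t=0$. They also found a Lax pair.

The proof of the soliton theorem in \cite{BKL} has several stages, and its longer computations are taken from the appendices of \cite{BKL20}. Two partial fraction expansions turn the length constraint and \eqref{eq:ncIHF} into algebraic constraints and an overdetermined first-order system. One must then show that this system is consistent and preserves the constraints. Finally, one differentiates it and reduces the resulting multiple sums with the addition formula for $\coth$ to obtain the second-order CM equations. This last stage is a B\"acklund transformation of the kind introduced in \cite{GHW}. The later treatments of the periodic ncIHF equation \cite{BK} and of the spin Benjamin-Ono equation \cite{BLL,Berntson} also go through a B\"acklund transformation.

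In this paper we start from a solution of the CM system and show directly that the ansatz makes no error. We write the ansatz as a meromorphic $2\times2$ matrix $F=\ul{\bm}_0+A-B$, where $A$ and $B$ carry the two families of poles. The equation and the length constraint together amount to the vanishing of
\begin{equation}
\label{eq:R}
R\coloneqq F_t-A_zF+FB_z .
\end{equation}
The CM equation for the spins says that $R$ has no residues. The CM equation for the poles says that the coefficients of the double poles of $R$ obey a homogeneous linear system. The constraints say that these coefficients vanish at $t=0$. Hence $R=0$. The only tools are the theorems of Cauchy and Liouville and uniqueness for linear differential equations.

Several ingredients come from earlier work. The ansatz and the eigenfunction property \eqref{eq:eigen} are in \cite{BKL}; the latter is proved again below. Up to signs and scaling, $R=0$ is the dispersionless form of the spin non-chiral intermediate long-wave equation of Berntson, Langmann and Lenells \cite{BLL}, who noted that it reduces to \eqref{eq:ncIHF} for matrices with constant square. Reading CM equations from Laurent coefficients is a classical technique \cite{AMM,KBBT}. The idea of showing that defects obey a homogeneous linear system is due, in this subject, to Berntson \cite{Berntson}. He used it for the consistency of the first-order system with projector-valued spins, and obtained the linear system by expanding all sums. What we add is the identity \eqref{eq:key}. It holds along the second-order flow, takes a few lines to prove, and replaces all the stages listed above. For the HWM equation there are also explicit formulas for rational solutions \cite{GL24,Ohlmann}, which we do not use.

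The Lax pair of \cite{BKL} extends that of G\'erard and Lenzmann \cite{GL18}. We derive it by splitting the Lax equation into two commutator relations, in the spirit of their later work on the HWM equation \cite{GL24}, and we claim no novelty for that idea. The simplification specific to \eqref{eq:ncIHF} is an eigenvector proof of the Cotlar-type identity, which in \cite[Appendix E]{BKL} is checked component by component.

\paragraph{Plan of the paper.}
Section~\ref{sec:summary} fixes notation and states the two results. They are proved, independently of each other, in Sections~\ref{sec:solitons} and~\ref{sec:Lax}. Section~\ref{sec:discussion} contains closing remarks.

\section{Notation and summary}
\label{sec:summary}

\subsection{Notation}

We put $\kappa\coloneqq\pi/2\delta$ and
\begin{equation}
\alpha(z)\coloneqq\kappa\coth(\kappa z),\qquad \talpha(z)\coloneqq\alpha(z\pm\ii\delta)=\kappa\tanh(\kappa z),\qquad V(z)\coloneqq-\alpha'(z).
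\end{equation}
The function $\alpha$ is odd and $2\ii\delta$-periodic. Modulo $2\ii\delta$ its only pole is a simple one at $0$, with residue $1$, and $\alpha(z)\to\pm\kappa$ exponentially as $\re z\to\pm\infty$.

The dot product on $\C^3$ is bilinear, $\bx^2\coloneqq\bx\cdot\bx$, and $*$ denotes complex conjugation. For $\bx\in\C^3$ we write $\ul{\bx}\coloneqq\bx\cdot\boldsymbol{\sigma}$, with $\boldsymbol{\sigma}$ the Pauli matrices. Then $\ul{\bx}$ is traceless and
\begin{equation}
\label{eq:Pauli}
\ul{\bx}\,\ul{\by}=(\bx\cdot\by)I+\ii\,\ul{\bx\wedge\by}.
\end{equation}
Pairs of functions are multiplied componentwise. With $U\coloneqq(\ul{\bu},\ul{\bv})$ and
\begin{equation}
\cT(f_1,f_2)\coloneqq(Tf_1-\tT f_2,\ \tT f_1-Tf_2),
\end{equation}
equation \eqref{eq:ncIHF} becomes
\begin{equation}
\label{eq:matrix}
U_t=\frac1{2\ii}[U,\cT U_x].
\end{equation}

For the Lax pair we use three spaces of pairs $\Psi=(\psi_1,\psi_2)$ of vector- or matrix-valued functions on $\R$. The space $\cS$ consists of the pairs of Schwartz functions, and $\cS_0\subset\cS$ of those with $\int_\R(\psi_1-\psi_2)\,\dd x=0$. The space $\cD$ consists of the smooth pairs for which $\Psi_x\in\cS$ and $\psi_1-\psi_2$ is a Schwartz function. The condition $U\in\cD$ is the boundary condition of \cite{BKL}: $\bu$ and $\bv$ rapidly approach a common limit at each end of the line.

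\subsection{Summary of results}

\begin{itemize}
\item[(i)] {\bf Multi-soliton solutions.} Let $N,M\geq0$, $\bm_0\in\C^3$ and $\rho\in\C$. Consider poles and spins $(a_j,\bs_j)_{j=1}^N$ and $(b_j,\bt_j)_{j=1}^M$ in $\C\times\C^3$, defined on a time interval $J$ containing $0$. Throughout $J$, the poles are assumed to be distinct and to satisfy
\begin{equation}
\label{eq:strips}
\delta/2<\im a_j<3\delta/2,\qquad -3\delta/2<\im b_j<-\delta/2 .
\end{equation}
Define
\begin{equation}
\begin{split}
\bh_j&\coloneqq+\ii\bm_0-\sum_{k\neq j}^N\bs_k\alpha(a_j-a_k)+\sum_{k=1}^M\bt_k\talpha(a_j-b_k),\\
\bg_j&\coloneqq-\ii\bm_0-\sum_{k\neq j}^M\bt_k\alpha(b_j-b_k)+\sum_{k=1}^N\bs_k\talpha(b_j-a_k),
\end{split}
\end{equation}
and $\bn\coloneqq\sum_j\bs_j-\sum_j\bt_j$.

{\em Suppose that the spin CM equations
\begin{equation}
\label{eq:CM}
\dot\bs_j=-2\sum_{k\neq j}^N\bs_j\wedge\bs_k\,V(a_j-a_k),\qquad
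\ddot a_j=-2\sum_{k\neq j}^N\bs_j\cdot\bs_k\,V'(a_j-a_k)
\end{equation}
hold on $J$, and that at $t=0$ we have $\bs_j\neq0$ and
\begin{equation}
\label{eq:initial}
\bs_j^2=0,\qquad \bs_j\cdot\bh_j=0,\qquad \dot a_j=-\frac{\bs_j^*\wedge\bs_j}{\bs_j^*\cdot\bs_j}\cdot\bh_j ,
\end{equation}
for $j=1,\ldots,N$. Suppose the same with $(b_j,\bt_j,\bg_j,M)$ in place of $(a_j,\bs_j,\bh_j,N)$, and suppose that $\bm_0^2-\kappa^2\bn^2=\rho^2$ at $t=0$. Then
\begin{equation}
\label{eq:ansatz}
\left.\begin{array}{c}\bu\\ \bv\end{array}\right\}
=\bm_0+\ii\sum_{j=1}^N\bs_j\,\alpha(x-a_j\pm\ii\delta/2)-\ii\sum_{j=1}^M\bt_j\,\alpha(x-b_j\mp\ii\delta/2)
\end{equation}
solves \eqref{eq:ncIHF} and satisfies $\bu^2=\bv^2=\rho^2$ on $\R\times J$.}

This is the general result of \cite[Section 5.2]{BKL}.\footnote{In the arXiv version of October 2021, the last sum in the formula for $\dot a_j(0)$ in that section has $\bs_k^*$ where $\bt_k$ is meant.} For the real solutions of \cite[Section 2.2(iii)]{BKL}, take $M=N$, $b_j=a_j^*$, $\bt_j=\bs_j^*$, $\bm_0\in\R^3$ and $\rho=1$. The conditions on $(b_j,\bt_j)$ are then the complex conjugates of those on $(a_j,\bs_j)$, and the last condition reads $\bm_0^2+4\kappa^2(\sum_j\im\bs_j)^2=1$.

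\item[(ii)] {\bf Lax pair.} Let $\mu_U$ denote multiplication by $U$.

{\em Let $U(t)\in\cD$ solve \eqref{eq:matrix}, with $\bu^2=\bv^2=1$ and with $t\mapsto U(t)-U(0)$ differentiable in $\cS$. Then the operators
\begin{equation}
\label{eq:LB}
\cL\coloneqq[\cT,\mu_U],\qquad \cB\coloneqq\frac1{2\ii}\big(\mu_U\cT\partial_x+\cT\partial_x\mu_U-\mu_{\cT U_x}\big)
\end{equation}
map $\cS\to\cD$ and $\cD\to\cS$, respectively, and $\frac{\dd}{\dd t}\cL\Psi=[\cB,\cL]\Psi$ for every pair $\Psi\in\cS$ of $\C^2$-valued functions.}

In \cite[Section 4.1]{BKL} this is stated for operators on $L^2(\R,\C^4)$ without a domain. A domain has to be chosen, since $\cB$ contains derivatives and $\cL\Psi$ need not decay.
\end{itemize}

\section{Soliton solutions}
\label{sec:solitons}

We prove result (i) (Section~\ref{sec:proof}) and note two by-products of the proof (Section~\ref{sec:byproducts}).

\subsection{Derivation of multi-soliton solutions}
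\label{sec:proof}

\paragraph{Spin-pole ansatz.}
Put $c_j\coloneqq a_j-\ii\delta/2$ and $d_j\coloneqq b_j+\ii\delta/2$, so that $-\delta<\im d_k<0<\im c_j<\delta$. Define
\begin{equation}
A\coloneqq\ii\sum_{j=1}^N\ul{\bs}_j\,\alpha(z-c_j),\qquad B\coloneqq\ii\sum_{j=1}^M\ul{\bt}_j\,\alpha(z-d_j),\qquad F\coloneqq\ul{\bm}_0+A-B .
\end{equation}
These matrices are traceless and $2\ii\delta$-periodic in $z$. The ansatz \eqref{eq:ansatz} is $U(x)=(F(x),F(x+\ii\delta))$.

\paragraph{Reduction to one matrix equation.}
Let $r=\pm$, and let $f$ be a $2\ii\delta$-periodic meromorphic function that has no poles, and decays exponentially, in the closed strip between $\R$ and $\R+r\ii\delta$. For $\zeta$ on the boundary of the strip, Cauchy's theorem shows that the principal value integral of $\alpha(z-\zeta)f(z)$ over the positively oriented boundary is $\pi\ii f(\zeta)$. By \eqref{eq:TT}, the choices $\zeta=x$ and $\zeta=x+r\ii\delta$ give the two components of
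\begin{equation}
\label{eq:eigen}
\cT\big(f(\cdot),f(\cdot+\ii\delta)\big)=r\ii\,\big(f(\cdot),f(\cdot+\ii\delta)\big).
\end{equation}
This applies to $A_z$ with $r=-$ and to $B_z$ with $r=+$. Hence $\cT U_x$ consists of the values of $-\ii(A_z+B_z)$ at $x$ and $x+\ii\delta$, and \eqref{eq:matrix} follows from
\begin{equation}
\label{eq:Ft}
F_t=\tfrac12[A_z+B_z,F].
\end{equation}
Since $F_z=A_z-B_z$, the function $R$ in \eqref{eq:R} can be written as
\begin{equation}
R=\Big(F_t-\tfrac12[A_z+B_z,F]\Big)-\tfrac12(F^2)_z .
\end{equation}
The first term is traceless, and $F^2$ is a multiple of $I$. So $R=0$ implies both \eqref{eq:Ft} and $(F^2)_z=0$. In turn, \eqref{eq:Ft} gives $(F^2)_t=\frac12[A_z+B_z,F^2]=0$. Thus $F^2$ is constant. At $t=0$ its limits as $\re z\to\pm\infty$ are $(\bm_0\pm\ii\kappa\bn)^2I$, and their mean is $\rho^2I$. It therefore suffices to prove that $R=0$.

\paragraph{The hypotheses at one pole.}
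Fix $j$, write $c\coloneqq c_j$, $S\coloneqq\ii\,\ul{\bs}_j$ and $w\coloneqq z-c$, and expand
\begin{equation}
A=\frac Sw+\sum_{n\geq0}A_nw^n,\qquad B=\sum_{n\geq0}B_nw^n,\qquad F=\frac Sw+\sum_{n\geq0}F_nw^n .
\end{equation}
Because $\alpha$ is odd, the term $S\alpha(w)$ contributes nothing to $A_0$ or $A_2$, and it contributes a multiple of $S$ to $A_1$. Hence $F_0=-\ii\,\ul{\bh}_j$, and by \eqref{eq:Pauli}
\[
[A_1,S]=-2\ii\sum_{k\neq j}^N\ul{\bs_j\wedge\bs_k}\,V(a_j-a_k),\qquad \tr(SA_2)=\sum_{k\neq j}^N\bs_j\cdot\bs_k\,V'(a_j-a_k).
\]
The CM equations \eqref{eq:CM} therefore read
\begin{equation}
\label{eq:local}
\dot S=[A_1,S],\qquad \ddot c=-2\tr(SA_2).
\end{equation}
The first makes the scalar matrix $S^2$ constant, so $S^2=0$ at all times by \eqref{eq:initial}. Multiplying $SA_2+A_2S=\tr(SA_2)I$ by $S$, we see that the second gives
\begin{equation}
\label{eq:force}
\ddot c\,S+2SA_2S=0 .
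\end{equation}
Now define
\begin{equation}
\label{eq:K}
K\coloneqq S(\dot c+F_0)=(\bs_j\cdot\bh_j)I+\ii\,\ul{(\dot a_j\bs_j+\bs_j\wedge\bh_j)} .
\end{equation}
At $t=0$ we have $\bs_j\wedge(\bs_j\wedge\bh_j)=(\bs_j\cdot\bh_j)\bs_j-\bs_j^2\,\bh_j=0$, so $\bs_j\wedge\bh_j$ is a multiple of $\bs_j$. Taking the dot product with $\bs_j^*$ and using \eqref{eq:initial} shows that it is $-\dot a_j\bs_j$. Thus $K(0)=0$.

\paragraph{The Laurent expansion.}
Using $S^2=0$, the three terms of $R$ are
\begin{alignat*}{3}
F_t&=\dot c\,S\,w^{-2}&&+\dot S\,w^{-1}&&+(\dot F_0-\dot c\,F_1)+O(w),\\
-A_zF&=SF_0\,w^{-2}&&+(SF_1-A_1S)\,w^{-1}&&+(SF_2-A_1F_0-2A_2S)+O(w),\\
FB_z&=&&\phantom{{}+{}}SB_1\,w^{-1}&&+(F_0B_1+2SB_2)+O(w).
\end{alignat*}
Since $F_1=A_1-B_1$, the residues add up to $\dot S-[A_1,S]=0$. Hence
\begin{equation}
\label{eq:Rlocal}
R=Kw^{-2}+R_0+O(w),
\end{equation}
where $R_0$ is the sum of the last column. Multiplying that column by $S$ on the left gives the first line below, and differentiating $K=S(\dot c+F_0)$ with \eqref{eq:local} gives the second:
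\begin{align*}
SR_0&=S\dot F_0-SA_1(\dot c+F_0)+KB_1-2SA_2S,\\
\dot K&=S\dot F_0-SA_1(\dot c+F_0)+A_1K+\ddot c\,S .
\end{align*}
Subtracting, we obtain
\begin{equation}
\label{eq:key}
\boxed{\ \dot K=A_1K-KB_1+SR_0+\big(\ddot c\,S+2SA_2S\big).\ }
\end{equation}
The term in parentheses vanishes by \eqref{eq:force}.

\paragraph{The other poles.}
The last two paragraphs used only that the poles are distinct modulo $2\ii\delta$, and not in which strips they lie. They therefore apply at $d_j$ after the exchange $(\bm_0,A,B)\to(-\bm_0,B,A)$, which replaces $\bh_j$ by $\bg_j$. The exchange takes $F$ to $-F$ and $R$ to
\[
-F_t+B_zF-FA_z=\adj R .
\]
Here $\adj X\coloneqq(\tr X)I-X$ is the adjugate, a linear involution that reverses products and negates traceless matrices. So \eqref{eq:Rlocal}, \eqref{eq:key} and $K(0)=0$ also hold for $\adj R$ at each $d_j$. We write $K_j$ for the matrix $K$ at $c_j$, and $\tilde K_j$ for its counterpart at $d_j$.

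\paragraph{Vanishing of $R$.}
We claim that
\begin{equation}
\label{eq:Liouville}
R=\sum_{j=1}^NK_j\,V(z-c_j)+\sum_{j=1}^M(\adj\tilde K_j)\,V(z-d_j).
\end{equation}
By \eqref{eq:Rlocal}, the difference of the two sides is entire. It is $2\ii\delta$-periodic and tends uniformly to $\pm\ii\kappa\,\ul{\dot\bn}$ as $\re z\to\pm\infty$. By Liouville's theorem it is constant, and a constant with opposite limits is zero.

By \eqref{eq:Liouville}, the coefficient $R_0$ at each pole depends linearly on the $K_j$ and $\tilde K_j$, with coefficients that are continuous on $J$. The equations \eqref{eq:key} at the $N+M$ poles thus form a homogeneous linear system for these matrices. They vanish at $t=0$, so they vanish on $J$. Then $R=0$ by \eqref{eq:Liouville}, and result (i) is proved. \qed

\subsection{Two by-products}
\label{sec:byproducts}

\paragraph{B\"acklund transformation.}
The identities \eqref{eq:key} and \eqref{eq:Liouville} use only $S^2=0$ and the equations for the spins. Suppose that these hold, that the spins are non-zero, and that all $K_j$ and $\tilde K_j$ vanish on $J$. By \eqref{eq:K}, these are the first-order equations and constraints of \cite{BKL}. Then $R=0$, and \eqref{eq:key} reduces to \eqref{eq:force}, which is the second-order equation for the poles. So the B\"acklund transformation follows from the same identity, read in the other direction.

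\paragraph{Half-wave maps.}
Replace $\alpha$ and $\talpha$ by $1/z$, set $\kappa=0$, and take $c_j=a_j$ in the upper and $d_j=b_j$ in the lower half-plane. In place of \eqref{eq:eigen}, use that the Hilbert transform multiplies $A_z$ by $-\ii$ and $B_z$ by $\ii$. The rest of the argument is unchanged, with $R\to0$ at infinity in Liouville's theorem. This proves the multi-soliton theorem for the HWM equation \cite[Theorem 2.1]{BKL20}.

\section{Lax pair}
\label{sec:Lax}

We collect the properties of $\cT$ that we need (Section~\ref{sec:cT}) and then prove result (ii) (Section~\ref{sec:Laxproof}). By the definitions, $\cD$ is closed under products, a product of elements of $\cD$ and $\cS$ lies in $\cS$, and $\partial_x\cD\subset\cS_0$.

\subsection{The operator \texorpdfstring{$\cT$}{T}}
\label{sec:cT}

\paragraph{Fourier representation.}
Let $\hat f(k)\coloneqq\int_\R f(x)\ee^{-\ii kx}\,\dd x$. By the classical Fourier transforms of $\coth$ and $\tanh$, the operators $T$ and $\tT$ act on Schwartz functions as the multipliers $\ii\coth(k\delta)$ and $\ii/\sinh(k\delta)$, with principal values at $k=0$. So $\cT$ acts on $\cS$ as the multiplier
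\begin{equation}
\tau(k)\coloneqq\frac{\ii}{\sinh(k\delta)}\begin{pmatrix}\cosh(k\delta)&-1\\1&-\cosh(k\delta)\end{pmatrix},
\end{equation}
and it commutes with $\partial_x$. The vectors $e_r(k)\coloneqq(1,\ee^{-rk\delta})$, $r=\pm$, form a basis for $k\neq0$ and satisfy
\begin{equation}
\label{eq:er}
\tau(k)e_r(k)=r\ii\,e_r(k),\qquad e_r(p)e_r(q)=e_r(p+q).
\end{equation}

Let $\Psi\in\cS$. Then $k\tau\hat\Psi\in\cS$, and the two components of $\tau\hat\Psi$ differ by $\ii\tanh(k\delta/2)(\hat\psi_1+\hat\psi_2)$, a Schwartz function vanishing at $k=0$. Moreover, $\tau\hat\Psi$ is regular at $k=0$ exactly when $\Psi\in\cS_0$. Since $\tau^2=-1$ by \eqref{eq:er}, we conclude that
\begin{equation}
\label{eq:mapping}
\cT\cS\subset\cD,\qquad \cT\cS_0\subset\cS_0,\qquad \cT^2=-1\ \text{ on }\cS_0 .
\end{equation}

\paragraph{Cotlar identity.}
{\em For $\Phi\in\cS_0$ and $\Psi\in\cS$,}
\begin{equation}
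\label{eq:Cotlar}
\cT\big(\Phi\,(\cT\Psi)+(\cT\Phi)\,\Psi\big)=(\cT\Phi)(\cT\Psi)-\Phi\Psi .
\end{equation}
It suffices to treat pairs of scalar functions. Write \eqref{eq:Cotlar} as $\cT X=Y$; both $X$ and $Y$ lie in $\cS$ by \eqref{eq:mapping}. Fix $k\neq0$ and put $p=k-q$, $\xi=\hat\Phi(p)$ and $\eta=\hat\Psi(q)$. Then $2\pi\hat X(k)$ and $2\pi\hat Y(k)$ are the principal value integrals over $q$ of
\[
X_q\coloneqq\xi\,(\tau(q)\eta)+(\tau(p)\xi)\,\eta\qquad\text{and}\qquad Y_q\coloneqq(\tau(p)\xi)(\tau(q)\eta)-\xi\eta .
\]
We claim that $\tau(k)X_q=Y_q$ for $p,q\neq0$. By bilinearity we may take $\xi=e_r(p)$ and $\eta=e_s(q)$. If $r=-s$, then $X_q=Y_q=0$. If $r=s$, then $X_q=2r\ii\,e_r(k)$ and $Y_q=-2e_r(k)$ by \eqref{eq:er}, and the claim holds again.

Thus $\tau\hat X=\hat Y$ for $k\neq0$. Since $\hat Y$ is bounded, $\tau\hat X$ has no pole at $k=0$, and $\cT X=Y$ follows.

\subsection{Derivation of the Lax equation}
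\label{sec:Laxproof}

The mapping properties of $\cL$ and $\cB$ follow from \eqref{eq:mapping}. Put $G\coloneqq\cT U_x$. Since $\mu_U^2=1$, the sum $\mu_U\cT\partial_x+\cT\partial_x\mu_U$ commutes with $\mu_U$. By \eqref{eq:matrix}, therefore,
\begin{equation}
\label{eq:BU}
[\cB,\mu_U]=\frac1{2\ii}[\mu_U,\mu_G]=\mu_{U_t}\qquad\text{on }\cD .
\end{equation}
Next, for $\Psi\in\cS$, we use $\cT^2=-1$ on derivatives to compute
\begin{align*}
2\ii\,\cB\cT\Psi&=-U\Psi_x+\cT(U_x\cT\Psi+U\cT\Psi_x)-G\,\cT\Psi,\\
2\ii\,\cT\cB\Psi&=\cT(U\cT\Psi_x)-(U\Psi)_x-\cT(G\Psi).
\end{align*}
The difference is $\cT(U_x\cT\Psi+G\Psi)-G\,\cT\Psi+U_x\Psi$, which vanishes by \eqref{eq:Cotlar} with $\Phi=U_x\in\cS_0$. Hence
\begin{equation}
\label{eq:BT}
[\cB,\cT]=0\qquad\text{on }\cS .
\end{equation}
Applying \eqref{eq:BT} to $\Psi$ and $U\Psi$, and then \eqref{eq:BU}, we get
\[
[\cB,\cL]\Psi=\cT[\cB,\mu_U]\Psi-[\cB,\mu_U]\cT\Psi=[\cT,\mu_{U_t}]\Psi=\frac{\dd}{\dd t}\cL\Psi .
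\]
This proves result (ii). \qed

\section{Discussion and future directions}
\label{sec:discussion}

The soliton proof is short because the equation and the length constraint are kept together. In the combination \eqref{eq:R}, all the other particles act on a given pole only through a few Taylor coefficients, so products of sums over particles never have to be expanded.

As in \cite{BKL}, result (i) holds for as long as the poles stay distinct and inside the strips \eqref{eq:strips}. We have not addressed whether real solitons can leave this regime; for the HWM equation, global existence of rational solutions is proved in \cite{GL24}. Nor have we addressed the continuum limit in \cite{BKL}, which is derived there formally. Since the computation behind \eqref{eq:key} is local, it may also shorten the proof for the elliptic solutions of \cite{BK}, where the background $\bm_0$ depends on time.

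\end{document}
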